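\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Un}{{\mathbf 1}}
\DeclareMathOperator{\Tr}{Tr}
\let\wh=\widehat

\begin{document}

\title{Exponentials, triangular factors, and the scattering matrix
$\frac{\Gamma(1-s)}{\Gamma(s)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Burnol's description of the transform $\cH$
with kernel $J_0(2\sqrt{xy})$: the isometric expansion of de~Branges
and V.~Rovnyak, the Fredholm determinants on $(0,a)$, and the
differential equations whose scattering is
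$\pm\frac{\Gamma(1-s)}{\Gamma(s)}$. On real exponentials the isometric
expansion reduces to an identity between two rational functions. The
expansion is a triangular factorization of $1\pm\cH$, from which one
reads off the determinants and the solutions of the integral
equations. Its Mellin transform is the eigenfunction expansion. The
same factorization also yields the structure of Burnol's extended
spaces.
\end{abstract}

\begin{footnotesize}
\begin{quote}
keywords: Hankel transform; Volterra operators; Fredholm determinants;
Scattering.
\end{quote}
\end{footnotesize}

\begin{small}
\tableofcontents
\end{small}

\setlength{\parskip}{5pt}

\section{Introduction (the idea of testing on exponentials)}

The quotient $\chi(s)=\frac{\Gamma(1-s)}{\Gamma(s)}$ is the factor in
the functional equation of $\pi^{-s}\zeta_{{\mathbb Q}(i)}(s)$. The
operator attached to it is
\[
\cH(k)(x)=\int_0^\infty J_0(2\sqrt{xy})\,k(y)\,dy .
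\]
This is the Hankel transform of order zero after a change of variable,
so it is self-adjoint and unitary on $L^2=L^2(0,\infty;dx)$. We write
$P_a$ for the restriction to $(0,a)$ and $H_a=P_a\cH P_a$, acting on
$L^2(0,a)$. We let $\cK_a$ be the space of those $k\in L^2$ for which
$k$ and $\cH k$ both vanish on $(0,a)$.

The main result of Burnol's paper \cite{B} is an explicit description
of $\cH$ relative to the spaces $\cK_a$. It is spread over several
statements. Theorem~1 there is the isometric expansion of de~Branges
\cite{dB} and V.~Rovnyak \cite{R}. Theorem~21, which makes Theorems~7
and~13 explicit, computes $\det(1\pm H_a)$, solves the associated
integral and differential equations, and realizes $\pm\chi$ as a
scattering. Theorem~15 is the corresponding eigenfunction expansion.
We prove all of these, as Theorems \ref{t1} to \ref{t4} below. The last
section, on which nothing else depends, recovers the structure of the
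extended spaces of \cite[\S8]{B}.

The isometric expansion is obtained in \cite[\S\S2,\,9]{B} from Hardy
spaces and boundary values of Bessel functions, by a method which is
reported there to overlap with that of \cite{R}. In \cite{B2} it comes
from energy identities for the Klein--Gordon equation and Riemann's
method. The other statements rest in \cite{B} on a distributional study
of the evaluators of $\cK_a$, on their deformation with $a$, on
asymptotic estimates which fix a normalization, and on
Weyl--Titchmarsh theory. That approach applies to other kernels as
well, and has been developed further by Suzuki \cite{Su}. Ours is
special to $\cH$ and uses none of these tools. It rests on the identity
\begin{equation}\label{key}
\frac{1+\frac1{t\tau}}{(t+\frac1t)+(\tau+\frac1\tau)}=\frac1{t+\tau}\,,
\end{equation}
which is the Parseval formula of the expansion for the two functions
$e^{-tx}$ and $e^{-\tau x}$. Besides elementary calculus we need only
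the uniqueness theorem for Laplace transforms, Plancherel's theorem,
the basic rules for determinants, and textbook formulas for Bessel
functions.

Several ingredients are borrowed. The substitution $t\mapsto t+\frac1t$
is present in \cite[\S2]{B} and in the plane waves of \cite{B2}.
Exponentials, and an integration by parts in the $K$-Bessel integral,
serve in \cite[\S7]{B} to compute the reproducing kernel. Our argument
for the support property is an integral form of the causality argument
of \cite{B2}. Defining an isometry by comparing scalar products is a
standard device, and the link between triangular factorization and
integral equations on variable intervals goes back to Gelfand--Levitan
and Gohberg--Krein \cite{GK}. The transformation in the last section is
of double commutation type \cite{GT}. What we add is that \eqref{key}
gives the expansion at once, and that the rest follows from it by
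factorization. Let us also mention that $\det(1-H_a)$ is a gap
probability for real random matrices \cite{DF}, so that its value is
related to Edelman's law for the smallest singular value \cite{E}, and
that the potentials below are Morse potentials, studied in \cite{L}.

\section{Exponentials and the de~Branges--Rovnyak expansion}

For $t>0$ put $e_t(x)=e^{-tx}$ and $\omega=\omega(t)=t+\frac1t$. By the
uniqueness theorem for Laplace transforms, the $e_t$ span a dense
subspace of $L^2$, even if only $t>2$ is allowed. Termwise integration
gives
\begin{equation}\label{lap}
\int_0^\infty J_0(2\sqrt{xy})\,e^{-tx}\,dx=t^{-1}e^{-y/t},
\qquad\text{that is,}\qquad \cH e_t=t^{-1}e_{1/t}.
\end{equation}
Consider the entire functions of two variables
\[
j(x,y)=J_0(2\sqrt{y(x-y)}),\qquad
j'(x,y)=\frac{\partial j}{\partial x}
=-\sqrt{\frac y{x-y}}\,J_1(2\sqrt{y(x-y)}).
\]
One has $j(y,y)=1$, $j'(y,y)=-y$, and $|j|\le1$, $|j'|\le y$ for
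$0\le y\le x$. A translation in \eqref{lap}, and then an integration by
parts, give
\begin{equation}\label{lapj}
\int_y^\infty j(x,y)e^{-tx}\,dx=t^{-1}e^{-\omega y},\qquad
e^{-ty}+\int_y^\infty j'(x,y)e^{-tx}\,dx=e^{-\omega y}.
\end{equation}

\begin{theorem}[de~Branges, V.~Rovnyak]\label{t1}
For $k\in L^2$ the integrals
\begin{equation}\label{direct}
f(y)=\int_y^\infty j(x,y)k(x)\,dx,\qquad
g(y)=k(y)+\int_y^\infty j'(x,y)k(x)\,dx
\end{equation}
converge in mean square. The map $U:k\mapsto(f,g)$ is unitary from
$L^2$ onto $L^2\oplus L^2$, with inverse
\begin{equation}\label{inverse}
k(x)=g(x)+\int_0^x\big(j(x,y)f(y)+j'(x,y)g(y)\big)\,dy .
\end{equation}
One has $U\cH k=(g,f)$, and $k\in\cK_a$ if and only if $f$ and $g$
vanish on $(0,a)$.
\end{theorem}

For the proof we first define $U$ on exponentials, as \eqref{lapj}
dictates:
\[
Ue_t=(t^{-1}e_\omega,\;e_\omega).
\]
Identity \eqref{key} says that
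$\langle Ue_t,Ue_\tau\rangle=\langle e_t,e_\tau\rangle$, so $U$ extends
to a linear isometry on $L^2$. For $t\ne1$ the span of $Ue_t$ and
$Ue_{1/t}=(te_\omega,e_\omega)$ contains $(e_\omega,0)$ and
$(0,e_\omega)$. Every $\omega>2$ occurs, so $U$ is onto. Moreover
$U\cH e_t=(e_\omega,t^{-1}e_\omega)$, so $\cH$ exchanges the two
components.

Let $f,g\in L^2$. By \eqref{lapj} and Fubini's theorem, the Laplace
transform of the right side of \eqref{inverse} is
$\langle(f,g),Ue_t\rangle=\langle U^{-1}(f,g),e_t\rangle$. This proves
\eqref{inverse}. As $U$ is the adjoint of $U^{-1}$, transposing
\eqref{inverse} gives \eqref{direct} for $k$ of bounded support. For
general $k$, the relation $Uk=\lim_{X\to\infty}UP_Xk$ is the asserted
mean-square convergence.

Finally, apply \eqref{inverse} to $k$ and to $\cH k$. On $(0,a)$ it
reads $(k,\cH k)=(1+N)(g,f)$, where $N$ is a Volterra operator with a
bounded $2\times2$ kernel. The Neumann series inverts $1+N$, so one
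pair vanishes on $(0,a)$ exactly when the other does. The theorem is
proved.

\section{Triangular factors, determinants, and the integral equations}

Put $v_\pm=j'\pm j$ and
\[
T_\pm\phi=U^{-1}(\pm\phi,\phi),\qquad\text{so that}\qquad
T_\pm\phi(x)=\phi(x)+\int_0^xv_\pm(x,y)\phi(y)\,dy .
\]
If $Uk=(f,g)$, then $T_\pm^*k=g\pm f$ and
$T_\pm(g\pm f)=U^{-1}(f\pm g,\,g\pm f)=k\pm\cH k$. Thus
\begin{equation}\label{fact}
1\pm\cH=T_\pm T_\pm^* .
\end{equation}
Fix $a>0$ and a sign. Write $v=v_\pm$ and $h(x,y)=\pm J_0(2\sqrt{xy})$,
and let $T=1+V$, where $V$ is the Volterra operator on $L^2(0,a)$ with
kernel $v$. Since $P_aT_\pm=TP_a$, we have $1\pm H_a=TT^*$, and this
operator is invertible. In terms of kernels,
\begin{equation}\label{ker}
h(x,y)=v(x,y)+\int_0^yv(y,z)v(x,z)\,dz
\end{equation}
for $0<y<x<a$. Both sides are entire, so \eqref{ker} holds for all $x$
and $y$.

We first compute the determinant. The power series of $J_0$ writes
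$H_a$ as a sum of rank one operators converging in trace norm, so
$\Tr(\pm H_a)=\int_0^ah(x,x)\,dx$. Recall from \cite[Ch.~9]{S} that for
a Hilbert--Schmidt operator $A$ with eigenvalues $\lambda_n$ one has
$\det_2(1+A)=\prod(1+\lambda_n)e^{-\lambda_n}$, that this equals
$\det(1+A)e^{-\Tr A}$ if $A$ is of trace class, and that for
Hilbert--Schmidt $A$ and $B$
\[
\det\nolimits_2\big((1+A)(1+B)\big)
=\det\nolimits_2(1+A)\,\det\nolimits_2(1+B)\,e^{-\Tr AB}.
\]
Neither $V$ nor $V^*$ has a non-zero eigenvalue. Hence, using
\eqref{ker} on the diagonal,
\[
\log\det(1\pm H_a)=\Tr(\pm H_a)-\Tr VV^*
=\int_0^av(x,x)\,dx=\int_0^a(\pm1-x)\,dx .
\]

We turn to the integral equation $(1\pm H_a)\phi=h(\cdot,a)$. Formula
\eqref{ker} says that $h(x,\cdot)=Tv(x,\cdot)$ for every $x$. Taking
$x=a$, we see that the solution satisfies $T^*\phi=v(a,\cdot)$.
Therefore, for every $x$,
\[
\int_0^ah(x,y)\phi(y)\,dy=\int_0^av(x,z)v(a,z)\,dz=h(x,a)-v(x,a).
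\]
So $\phi=v(\cdot,a)$, and with this entire function the equation holds
for all $x$. We set $\phi_a^\pm=\pm v_\pm(\cdot,a)=(j\pm j')(\cdot,a)$.

For tempered distributions supported in $[0,\infty)$, the transform is
defined in \cite{B} by the rule
$\langle\cH S,e_t\rangle=t^{-1}\langle S,e_{1/t}\rangle$, which is
symmetric in $S$ and $\cH S$. By \eqref{lap},
$\cH\delta_a=J_0(2\sqrt{ax})$. With $\phi_a^\pm$ restricted to $x>0$,
the integral equation reads
$\phi_a^\pm=\cH(\delta_a\mp P_a\phi_a^\pm)$. Hence
\[
(\cH\pm1)\phi_a^\pm=\delta_a\pm\Un_{x>a}\,\phi_a^\pm
=\delta_a+\Un_{x>a}\,v_\pm(x,a).
\]
By \eqref{lapj} this has Laplace transform
$(1\pm\frac1t)e^{-a\omega}$, and continuation to $t=-i\lambda$ gives
its Fourier transform. We have obtained:

\begin{theorem}\label{t2}
The equations
$\phi_a^\pm(x)\pm\int_0^aJ_0(2\sqrt{xy})\phi_a^\pm(y)\,dy=J_0(2\sqrt{ax})$
have as unique solutions the entire functions
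\[
\phi_a^\pm(x)=\Big(1\pm\frac\partial{\partial x}\Big)I_0(2\sqrt{a(a-x)}).
\]
One has
\[
\det(1\pm H_a)=e^{\pm a-\frac12a^2},\qquad
\phi_a^\pm(a)=1\mp a=\pm\frac d{da}\log\det(1\pm H_a).
\]
The $\cH$-invariant distribution $A_a=\frac{\sqrt a}2(\cH+1)\phi_a^+$
and the anti-invariant distribution
$-iB_a=\frac{\sqrt a}2(\cH-1)\phi_a^-$ are respectively
$\frac{\sqrt a}2(\delta_a\pm\Un_{x>a}\phi_a^\pm)$. Their Fourier
transforms are
$\frac{\sqrt a}2(1\pm\frac i\lambda)\exp(ia(\lambda-\frac1\lambda))$,
$\Im\lambda>0$.
\end{theorem}

\section{The $K$-Bessel function, the differential system, and scattering}

From now on $u=\log a$, a dot denotes $\frac d{du}$, and
$\zeta=s-\frac12=i\gamma$. The right Mellin transform is
$\wh k(s)=\int_0^\infty k(x)x^{-s}\,dx$. The function
\[
\cE_a(s)=\sqrt a\int_0^\infty e^{-a\omega(t)}t^{s-1}\,dt
=2\sqrt a\int_0^\infty e^{-2a\cosh\theta}\cosh(s\theta)\,d\theta
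=2\sqrt a\,K_s(2a)
\]
is entire and even in $s$. For fixed $s$ it is $O(e^{-a})$ as
$a\to\infty$, and it is not identically zero in $a$, by the uniqueness
theorem for Laplace transforms. Put
\[
\Phi_\pm(s)=\frac{\cE_a(s)\pm\cE_a(1-s)}2
=\frac{\sqrt a}2\int_0^\infty\Big(1\pm\frac1t\Big)e^{-a\omega}t^{s-1}\,dt,
\qquad \cA_a=\Phi_+,\quad -i\cB_a=\Phi_- .
\]
Since $\Gamma(s)x^{-s}=\int_0^\infty e^{-tx}t^{s-1}\,dt$, Fubini's
theorem gives $\Gamma(s)\wh{A_a}(s)=\cA_a(s)$ and
$\Gamma(s)\wh{B_a}(s)=\cB_a(s)$ for $\Re s>1$. These formulas continue
$\wh{A_a}$ and $\wh{B_a}$ to the whole plane.

Differentiation under the integral sign and integration by parts give
respectively
\[
\dot\cE_a(s)=\tfrac12\cE_a(s)-a\cE_a(s+1)-a\cE_a(s-1),\qquad
s\cE_a(s)=a\cE_a(s+1)-a\cE_a(s-1).
\]
So $\dot\cE_a(s)=-\zeta\cE_a(s)-2a\cE_a(1-s)$. With $\mu=2a$ this means
\begin{equation}\label{dirac}
\dot\Phi_\pm=\mp\mu\Phi_\pm-\zeta\Phi_\mp ,
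\end{equation}
and a second differentiation gives
\begin{equation}\label{schr}
-\ddot\Phi_\pm+(\mu^2\mp\dot\mu)\Phi_\pm=\gamma^2\Phi_\pm .
\end{equation}

The determinant of two solutions of \eqref{dirac} is constant. If both
are square integrable at $+\infty$ it is also integrable there, hence
zero. Similarly, let $\xi$ be a solution of \eqref{schr} which is square
integrable at $+\infty$, and let $c=\xi\dot\Phi_\pm-\dot\xi\Phi_\pm$ be
the constant Wronskian. Then
$\frac d{du}(\xi\Phi_\pm)=2\xi\dot\Phi_\pm-c$, with $\xi\Phi_\pm$ and
$\xi\dot\Phi_\pm$ integrable at $+\infty$, so $c=0$. For $\gamma\neq0$,
\eqref{dirac} shows that neither $\Phi_+$ nor $\Phi_-$ vanishes
identically.

At the other end we use $K_s=\frac\pi{2\sin\pi s}(I_{-s}-I_s)$
\cite[\S3.7]{W}. For $s$ not an integer it reads
\begin{equation}\label{series}
\cE_a(s)=\Gamma(s)a^{\frac12-s}\sum_{n\ge0}\frac{a^{2n}}{n!\,(1-s)_n}
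+\Gamma(-s)a^{\frac12+s}\sum_{n\ge0}\frac{a^{2n}}{n!\,(1+s)_n}.
\end{equation}
On the critical line $\Re s=\frac12$ one has $|\chi(s)|=1$,
$|\Gamma(-s)/\Gamma(s)|=|s|^{-1}\le2$ and
$|(1\pm s)_n|\ge(\frac12)_n$. Therefore
\begin{equation}\label{scat}
\frac{2\Phi_\pm(s)}{\Gamma(s)}=e^{-i\gamma u}\pm\chi(s)\,e^{i\gamma u}+O(e^u),
\end{equation}
uniformly for $\gamma\in\RR$ and $u$ bounded above. This is the
decomposition at $-\infty$ into an incoming and a reflected wave.
Together with Theorem \ref{t2}, we have proved:

\begin{theorem}\label{t3}
The completed Mellin transforms of $A_a$ and $-iB_a$ are
\[
\cA_a(s)=\sqrt a\,\big(K_s(2a)+K_{s-1}(2a)\big),\qquad
-i\cB_a(s)=\sqrt a\,\big(K_s(2a)-K_{s-1}(2a)\big),
\]
and $\cA_a-i\cB_a=\cE_a$. For every $s=\frac12+i\gamma\in\CC$ they
satisfy
\[
D\begin{bmatrix}\cA_a\\ \cB_a\end{bmatrix}
=\gamma\begin{bmatrix}\cA_a\\ \cB_a\end{bmatrix},\qquad
D=\begin{bmatrix}0&1\\-1&0\end{bmatrix}\frac d{du}
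-\begin{bmatrix}0&\mu\\ \mu&0\end{bmatrix},
\]
and the Schr\"odinger equations \eqref{schr}. The coefficients are
\begin{gather*}
\mu=2a=a\phi_a^+(a)+a\phi_a^-(a)
=\frac d{du}\log\frac{\det(1+H_a)}{\det(1-H_a)},\\
\mu^2\mp\dot\mu=4a^2\mp2a=-2\frac{d^2}{du^2}\log\det(1\pm H_a).
\end{gather*}
Up to a scalar these are the only solutions which are square integrable
at $u=+\infty$ (for \eqref{schr}, take $\gamma\ne0$). By \eqref{scat},
the scattering matrices of the two Schr\"odinger equations are
$+\frac{\Gamma(1-s)}{\Gamma(s)}$ and $-\frac{\Gamma(1-s)}{\Gamma(s)}$.
\end{theorem}

\section{The eigenfunction expansion and the reproducing kernel}

It remains to take the Mellin transform of Theorem \ref{t1}. With
$Uk=(f,g)$ put
\[
\psi_\pm(u)=\sqrt a\,(g\pm f)(a),\qquad(\alpha,\beta)=(\psi_+,-i\psi_-).
\]
Then $k\mapsto(\alpha,\beta)$ is unitary onto
$L^2(\RR\to\CC^2;\frac{du}2)$. It turns $\cH$ into
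$(\alpha,\beta)\mapsto(\alpha,-\beta)$, and $\cK_b$ into the pairs
supported in $u\ge\log b$.

For $k\in\cK_b$ we have
$\langle k,e_t\rangle=\int_b^\infty(t^{-1}f+g)(y)\,e^{-\omega y}\,dy$.
Integrate against $t^{s-1}dt$. For $\Re s>\frac12$ the result is
\begin{equation}\label{mellin}
\Gamma(s)\wh k(s)=\int_{\log b}^\infty\big(\psi_+\Phi_+(s)+\psi_-\Phi_-(s)\big)\,du
=\int_{\log b}^\infty\big(\alpha\,\cA_a(s)+\beta\,\cB_a(s)\big)\,du .
\end{equation}
By Cauchy--Schwarz,
$\int_b^\infty(t^{-1}|f|+|g|)e^{-\omega y}dy\le(1+\frac1t)e^{-b\omega}\|k\|$.
This justifies the exchange of integrals and shows that the right side
of \eqref{mellin} is entire. Since $x^{-\epsilon}k\to k$ in $L^2$ as
$\epsilon\downarrow0$, the formula also holds almost everywhere on the
critical line. There $\wh{A_a}$ and $\wh{B_a}$ are bounded, locally
uniformly in $u$, by \eqref{scat}. So when $\wh k$ is integrable on the
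line, the adjoint of the unitary map $(\alpha,\beta)\mapsto\wh k$ may be
computed by Fubini's theorem, testing against compactly supported
pairs. This gives the inversion formulas stated below.

By \eqref{mellin}, $\Gamma(s)\wh k(s)=\int k\,\cX_s^b\,dx$ on $\cK_b$,
where $\cX_s^b\in\cK_b$ is the vector with
$\psi_\pm=2\Phi_\pm(s)\Un_{u>\log b}$. (The map $U$ is real, so it also
preserves the bilinear pairing.) From \eqref{dirac} we get
\begin{equation}\label{green}
\frac d{du}\sum_\pm\Phi_\pm(s)\Phi_\mp(z)=-(s+z-1)\sum_\pm\Phi_\pm(s)\Phi_\pm(z).
\end{equation}
Hence $\cX_b(s,z)=\int\cX_s^b\cX_z^b\,dx$ is given by
\begin{equation}\label{rk}
\cX_b(s,z)=2\int_{\log b}^\infty\sum_\pm\Phi_\pm(s)\Phi_\pm(z)\,du
=\frac{\cE_b(s)\cE_b(z)-\cE_b(1-s)\cE_b(1-z)}{s+z-1}.
\end{equation}
For $z=\bar s$ the integral is positive. So
$|\cE_b(s)|\neq|\cE_b(1-s)|$ off the critical line, and neither $\cA_b$
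nor $\cB_b$ can vanish there.

Finally, for compactly supported pairs of class $C^1$, an integration
by parts in \eqref{mellin} turns $D$ into multiplication by $\gamma$. A
deficiency vector of $D$ on $C_c^\infty$ would be a square integrable
solution with $\gamma=\pm i$. By Theorem \ref{t3} it would be a multiple
of $(\cA_a,\cB_a)$ at $s=-\frac12$ or $s=\frac32$. These pairs are not
square integrable at $-\infty$, since
$\cE_a(\frac32)\sim\Gamma(\frac32)e^{-u}$ by \eqref{series}. So $D$ is
essentially self-adjoint, and we have:

\begin{theorem}\label{t4}
The maps $k\mapsto F=\wh k\mapsto(\alpha,\beta)$ identify unitarily
$L^2$, $L^2(\Re s=\frac12;\frac{|ds|}{2\pi})$ and
$L^2(\RR\to\CC^2;\frac{du}2)$. One has, in mean square,
\[
F(s)=\lim_{b\to0}\int_{\log b}^\infty
\big(\alpha(u)\,2\wh{A_a}(s)+\beta(u)\,2\wh{B_a}(s)\big)\frac{du}2 .
\]
For integrable $F$, and in particular if $sF(s)$ is square integrable,
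\[
\alpha(u)=\int_{\Re s=\frac12}F(s)\,\overline{2\wh{A_a}(s)}\,\frac{|ds|}{2\pi},
\qquad
\beta(u)=\int_{\Re s=\frac12}F(s)\,\overline{2\wh{B_a}(s)}\,\frac{|ds|}{2\pi};
\]
the general case follows by continuity. The operator $\cH$ becomes
$F(s)\mapsto\chi(s)F(1-s)$ and $(\alpha,\beta)\mapsto(\alpha,-\beta)$.
The projection onto $\cK_b$ becomes multiplication by $\Un_{u>\log b}$.
The operator $D$ is essentially self-adjoint on $C_c^\infty$ and on
$C_c^1$. Its closure is multiplication of $F$ by $\gamma$, so that
$e^{i\tau D}$ acts as $k(x)\mapsto e^{\tau/2}k(e^\tau x)$.

For $k\in\cK_b$ the function $\Gamma(s)\wh k(s)$ is entire. Evaluation
at $s$ is continuous and is represented by the pair
$2(\cA_a(s),-\cB_a(s))\Un_{u>\log b}$. The reproducing kernel is
\eqref{rk}, and all zeros of $\cA_b$ and $\cB_b$ lie on the critical
line.
\end{theorem}

\section{The triangular factors and the extended spaces}

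Let $\cL_a$ be the space of those $k\in L^2$ for which $k$ and $\cH k$
are constant on $(0,a)$. Put $w_\pm(y)=I_0(2y)\mp I_1(2y)$. For $t>2$
we have
$\int_0^\infty I_0(2y)e^{-\omega y}dy=(\omega^2-4)^{-1/2}=(t-\frac1t)^{-1}$,
and an integration by parts gives
\[
\int_0^\infty w_\pm(y)e^{-\omega y}\,dy=\frac{1\mp1/t}{t-1/t}.
\]
By \eqref{lapj}, the Laplace transform of
$w_\pm(x)+\int_0^xv_\pm(x,y)w_\pm(y)\,dy$ is $1\pm\frac1t$ times this,
namely $\frac1t$. So $Tw_\pm=1$ on $(0,a)$. As
$k\pm\cH k=T_\pm(g\pm f)$, we conclude that \emph{$k\in\cL_a$ if and
only if, for both signs, $g\pm f$ is a multiple $c_\pm w_\pm$ on
$(0,a)$}.

Put $m_\pm(a)=\int_0^aw_\pm^2\,dy$ and $\eta_\pm=\sqrt a\,w_\pm(a)$, so
that $\dot m_\pm=\eta_\pm^2$. The rules $I_0'=I_1$ and $(xI_1)'=xI_0$
show that $(\eta_+,\eta_-)$ solves \eqref{dirac} with $\zeta=-\frac12$,
and that
\begin{equation}\label{pq}
m_\pm=p\mp q,\qquad p=a\big(I_0^2(2a)-I_1^2(2a)\big)=\eta_+\eta_-,\qquad
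q=\tfrac12\big(I_0^2(2a)-1\big).
\end{equation}

Following \cite{B}, let $Lk(x)=k(x)-\frac1x\int_0^xk$. This operator is
unitary, as it multiplies $\wh k$ by $\frac{s-1}s$. Let
$H_a^\diamond=P_aL\cH L^{-1}P_a$. We have $P_aL=\Lambda P_a$, where
$\Lambda$ is given on $L^2(0,a)$ by the same formula as $L$. Then
$\Lambda\Lambda^*=1$, and the kernel of $\Lambda$ consists of the
constants. So $1\pm H_a^\diamond=\Lambda(1\pm H_a)\Lambda^*$ is
unitarily equivalent to the compression of $1\pm H_a$ to the orthogonal
complement of the constants. Cramer's rule gives
\[
\frac{\det(1\pm H_a^\diamond)}{\det(1\pm H_a)}
=\frac{\langle(1\pm H_a)^{-1}1,1\rangle}a=\frac{\|T^{-1}1\|^2}a=\frac{m_\pm}a .
\]

For the reproducing kernel, put $\kappa=s(s-1)=\zeta^2-\frac14$ and
\[
n_\pm=\tfrac12\eta_\mp\Phi_\pm+\zeta\eta_\pm\Phi_\mp,\qquad
\Phi^\diamond_\pm=\kappa\Phi_\pm+\frac{\eta_\pm n_\pm}{m_\pm}.
\]
By \eqref{dirac}, $\dot n_\pm=-\kappa\eta_\pm\Phi_\pm$. By \eqref{scat},
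$n_\pm\to0$ on the critical line as $a\to0$. So for $k\in\cL_a$ Theorem
\ref{t4} gives
\begin{gather*}
\kappa\,\Gamma(s)\wh k(s)=\sum_\pm\Big(-c_\pm n_\pm(s)
+\kappa\int_{\log a}^\infty\psi_\pm\Phi_\pm(s)\,du\Big),\\
\|k\|^2=\frac12\sum_\pm\Big(|c_\pm|^2m_\pm+\int_{\log a}^\infty|\psi_\pm|^2\,du\Big).
\end{gather*}
These entire functions therefore have the reproducing kernel
\begin{equation}\label{rky}
\cY_a(s,z)=\kappa(s)\kappa(z)\cX_a(s,z)+2\sum_\pm\frac{n_\pm(s)n_\pm(z)}{m_\pm}.
\end{equation}
Now $\frac d{du}(n_\pm/m_\pm)=-\eta_\pm\Phi_\pm^\diamond/m_\pm$, whence
$\dot\cY_a(s,z)=-2\sum_\pm\Phi_\pm^\diamond(s)\Phi_\pm^\diamond(z)$ and
\[
\dot\Phi_\pm^\diamond=\Big(\mp\mu-\frac{\eta_\pm^2}{m_\pm}\Big)\Phi_\pm^\diamond
-\zeta\Phi_\mp^\diamond
+\frac{\eta_\mp}{m_\mp}\Big(\zeta n_\mp+\frac{m_\mp n_\pm}{2m_\pm}\Big).
\]
The last bracket equals $\eta_\mp\Phi_\pm^\diamond$, because
$\kappa\eta_\mp\Phi_\pm=\zeta n_\mp-\frac12n_\pm$ and
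$\eta_+\eta_-=\frac12(m_++m_-)$. So $\Phi^\diamond_\pm$ solves
\eqref{dirac} with $\mu$ replaced by
$\mu^\diamond=\mu+\frac d{du}\log\frac{m_+}{m_-}$.

The spaces $\cL_a$ decrease to $\{0\}$, so their evaluators, and hence
$\cY_a$, tend to $0$ as $a\to\infty$. Thus
$\cY_a(s,z)=2\int_{\log a}^\infty\sum_\pm\Phi_\pm^\diamond(s)\Phi_\pm^\diamond(z)\,du$.
Taking $z=\bar s$ shows that $\Phi_\pm^\diamond$ is square integrable at
$+\infty$, so the analogue of \eqref{green} may be integrated with no
boundary term at infinity. As
$\Phi_\pm^\diamond(1-s)=\pm\Phi_\pm^\diamond(s)$, we recover the closed
formulas of \cite[Theorems 26--29]{B}:

\begin{theorem}\label{t5}
Let $p$ and $q$ be as in \eqref{pq}. The reproducing kernel of the
functions $s(s-1)\Gamma(s)\wh k(s)$, $k\in\cL_a$, is \eqref{rky}. It is
also given by the right side of \eqref{rk}, with $\cE_b$ replaced by
$\cE_a^\diamond=\Phi_+^\diamond+\Phi_-^\diamond$, where
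\[
\Phi_\pm^\diamond=\Big(s(s-1)+\frac p{2(p\mp q)}\Big)\Phi_\pm
+\Big(a\frac d{da}\log(p\mp q)\Big)\Big(s-\frac12\Big)\Phi_\mp .
\]
This pair solves \eqref{dirac} with the coefficient
$\mu^\diamond=2a+a\frac d{da}\log\frac{p-q}{p+q}$, and
\[
\det(1\pm H_a^\diamond)=\frac{p\mp q}a\;e^{\pm a-\frac12a^2}.
\]
\end{theorem}

\end{document}
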